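\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\ep}{\epsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\textup{d}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a theorem on $q$-zeta values]{A short proof of the
Krattenthaler--Rivoal--Zudilin theorem on $q$-analogues of zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta_q(s)=\sum_{m\ge1}m^{s-1}q^m/(1-q^m)$, where $1/q$ is an integer other than $\pm1$. Krattenthaler, Rivoal and Zudilin proved that, for $A$ even, the numbers $1,\zeta_q(3),\zeta_q(5),\dots,\zeta_q(A-1)$ span a $\Q$-vector space of dimension at least $(\pi+o(1))\sqrt A/(2\sqrt{\pi^2+12})$, and likewise for the values at even integers. We give a short, self-contained proof of both bounds, with the same constant. The auxiliary function is written as a quotient of products of factors $(1-q^iT)(1-q^i/T)$. Its symmetry under $T\mapsto1/T$ separates odd and even values, a single change of variable gives the denominators, and a count of digit expansions takes the place of Nesterenko's criterion.
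\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The numbers $\zeta(2m)$ are transcendental by the results of Euler and Lindemann, but the values of the Riemann zeta function at odd integers are much less well understood. Ap\'ery \cite{ap} proved that $\zeta(3)$ is irrational. Rivoal \cite{ri} and Ball and Rivoal \cite{br} then showed that $1,\zeta(3),\zeta(5),\dots,\zeta(A-1)$ span a $\Q$-vector space of dimension at least $(1+o(1))\log A/(1+\log2)$. See \cite{fi,flsz} for later progress.

This article concerns the $q$-analogues
$$
\zeta_q(s)=\sum_{k=1}^\infty q^k\sum_{m\mid k}m^{s-1}
=\sum_{k=1}^\infty\sum_{m=1}^\infty m^{s-1}q^{km},\qquad s\ge1 .
$$
Throughout, $q=1/p$, where $p$ is an integer of either sign with $|p|\ge2$. For $\ep\in\{0,1\}$ we put
$$
V_\ep(A)=\Q+\sum_{\substack{2\le s\le A\\ s\equiv\ep\ (\mathrm{mod}\ 2)}}\Q\,\zeta_q(s).
$$
Our aim is a simple proof of the main theorem of Krattenthaler, Rivoal and Zudilin \cite[Th\'eor\`eme~2]{krz}.

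\begin{theo}\label{th:main}
For $\ep=0$ and for $\ep=1$, as the even integer $A$ tends to infinity,
$$
\dim_\Q V_\ep(A)\ge\frac{\pi+o(1)}{2\sqrt{\pi^2+12}}\,\sqrt A .
$$
\end{theo}

The proof in \cite{krz} combines two basic hypergeometric series, of bases $q$ and $1/q$, and concludes with Nesterenko's linear independence criterion \cite{ne1}. Jouhet and Mosaki \cite{jm} gave a second proof for $\ep=1$, with a very-well-poised series. It follows the same steps and improves the bound for fixed $A$, though not the asymptotic constant. The proof of the criterion itself was shortened by Fischler and Zudilin \cite{fz}, by means of Minkowski's convex body theorem; see also \cite{ch,gm}. For $\ep=0$ the dimension is in fact $A/2+1$, but this rests on Nesterenko's much deeper theorem on Eisenstein series \cite{ne2}.

We shall deduce Theorem~\ref{th:main} from the following inequality.

\begin{theo}\label{th:explicit}
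Let $\gamma=1+12/\pi^2$. For $\ep\in\{0,1\}$ and all integers $A>r\ge2$,
$$
\dim_\Q V_\ep(A)\ge\frac{(r-1)(A-r)}{r^2+\gamma A}.
$$
\end{theo}

Our auxiliary function is a variant of that of \cite{krz}, and the use of a symmetry to discard one parity goes back to \cite{ri,br}. There are three simplifications. First, the poles are placed symmetrically with respect to $T\mapsto1/T$, so that one convergent series in base $q$ suffices. Second, the whole denominator, including the power of $p$, is read off from one expansion in a ring of power series over $\Z$. Third, we keep the poles fixed and add zeros one pair at a time. The resulting linear forms have a common denominator and decrease geometrically, so the dimension can be bounded by counting their combinations. Section~\ref{sec:compare} lists the steps of \cite{krz} that this removes.

The only arithmetic facts that we quote are the integrality of the Gaussian binomial coefficients and the estimate $\sum_{\ell\le x}\varphi(\ell)\sim3x^2/\pi^2$ for Euler's function \cite[Theorem~330]{hw}.

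\section{Proof of Theorem \ref{th:main}}

Take $r=\lfloor\sqrt{\gamma A}\rfloor$ in Theorem~\ref{th:explicit}, with $A$ large. The numerator is $\sqrt\gamma\,A^{3/2}+O(A)$ and the denominator is at most $2\gamma A$. Hence
$$
\dim_\Q V_\ep(A)\ge\frac{\sqrt A}{2\sqrt\gamma}-O(1)
=\frac{\pi}{2\sqrt{\pi^2+12}}\,\sqrt A-O(1),
$$
which gives Theorem~\ref{th:main}. \qed

\section{Proof of Theorem \ref{th:explicit}}

\subsection{The method}

Fix $p$, $\ep$, $A$ and $r$. All implied constants may depend on these four numbers, and on nothing else. Put
$$
h_i(T)=(1-q^iT)(1-q^i/T).
$$
Let $n$ be a large integer. For each integer $N$ with $n\le N<rn$, define
$$
R_N(T)=\Bigl(T-\frac1T\Bigr)^{\ep}\,
\frac{h_{n+1}(T)\cdots h_N(T)}{\bigl(h_1(T)\cdots h_n(T)\bigr)^A},
\qquad
S_N=\sum_{k>n}R_N(q^k).
$$
The function $R_N$ satisfies $R_N(1/T)=(-1)^\ep R_N(T)$. It vanishes at $0$ and at $\infty$ to order
\begin{equation}\label{eq:order}
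An-(N-n)-\ep\ge(A-r+1)n,
\end{equation}
so the series converges. We shall prove the following properties, uniformly in $N$.

\medskip
\begin{itemize}
\item[A)] There are rational numbers $P_{s,N}$ such that
$$
S_N=P_{0,N}+\sum_{\substack{2\le s\le A\\ s\equiv\ep\ (\mathrm{mod}\ 2)}}P_{s,N}\,\zeta_q(s).
$$
\item[B)] For large $n$, no $S_N$ is zero, and $|S_{N+1}|\le|p|^{-(A-r)n}|S_N|$ for $n\le N<rn-1$.

\smallskip
\item[C)] We have $|P_{s,N}|\le e^{O(n)}$.

\smallskip
\item[D)] There is a non-zero rational number $D_n$, independent of $s$ and $N$, such that $D_nP_{s,N}\in\Z$ and $\log|D_n|=(r^2+\gamma A)\,n^2\log|p|+o(n^2)$.
\end{itemize}

\medskip
To pass from these properties to a dimension, we use an elementary counterpart of Nesterenko's criterion. Its proof is Dirichlet's box principle.

\begin{prop}[\sc Counting criterion]\label{prop:count}
Let $\vartheta_1,\dots,\vartheta_m$ be real numbers spanning a $\Q$-vector space of dimension $d$. Let $L_1,\dots,L_M$ be non-zero real numbers, each a linear combination of the $\vartheta_j$ with integer coefficients of absolute value at most $H$. Suppose that $|L_{i+1}|\le|L_i|/B$ for all $i<M$, where $B\ge2$ is an integer. Then
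$$
B^M\le(CMBH)^d,
$$
where $C$ depends only on $\vartheta_1,\dots,\vartheta_m$.
\end{prop}

\begin{proof}
Consider the $B^M$ sums $x_1L_1+\dots+x_ML_M$ with digits $x_i\in\{0,\dots,B-1\}$. They are distinct: if two strings of digits first differ at the index $i$, the two sums differ by at least
$$
|L_i|\Bigl(1-(B-1)\sum_{l=1}^{M-i}B^{-l}\Bigr)>0 .
$$
They all lie in $\Z\vartheta_1+\dots+\Z\vartheta_m$, a free abelian group of rank $d$. In a fixed basis of this group, their coordinates are integers bounded by a constant times $MBH$. So there are at most $(CMBH)^d$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
Let $d=\dim_\Q V_\ep(A)$. By A)--D), Proposition~\ref{prop:count} applies to the numbers $D_nS_N$, $n\le N<rn$, with
$$
M=(r-1)n,\qquad B=|p|^{(A-r)n},\qquad H=|p|^{(r^2+\gamma A)n^2+o(n^2)}.
$$
Take logarithms, divide by $n^2\log|p|$ and let $n\to\infty$. Since $\log(CMB)=O(n)$, we obtain $(r-1)(A-r)\le d\,(r^2+\gamma A)$.
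\end{proof}

Properties A), B), C) and D) are established in Lemmas~\ref{lem:forms}, \ref{lem:series}, \ref{lem:size} and~\ref{lem:arith} below.

\subsection{Intermediate functions}

For $s\ge1$, consider the classical rational function
$$
f_s(T)=\Bigl(T\frac{\dd}{\dd T}\Bigr)^{s-1}\frac{T}{1-T}.
$$
For $|T|<1$ it equals $\sum_{m\ge1}m^{s-1}T^m$. Thus $f_s(0)=0$ and $\zeta_q(s)=\sum_{k\ge1}f_s(q^k)$, the series being absolutely convergent.

\begin{lem}\label{lem:f}
{\em i)} The function $f_s$ is a polynomial of degree $s$ in $1/(1-T)$, with integer coefficients.

{\em ii)} For $t\ge1$ we have $(1-T)^{-t}=1+\sum_{s=1}^t\lambda_{t,s}f_s(T)$, where $(t-1)!\,\lambda_{t,s}\in\Z$.

{\em iii)} We have $f_1(1/T)=-1-f_1(T)$, and $f_s(1/T)=(-1)^sf_s(T)$ for $s\ge2$.
\end{lem}

\begin{proof}
i) If $y=1/(1-T)$, then $f_1=y-1$ and $T\,\dd y/\dd T=y^2-y$.

ii) The coefficient of $T^m$ in $(1-T)^{-t}$ is $(m+1)\cdots(m+t-1)/(t-1)!$. Expand it in powers of $m$.

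iii) The case $s=1$ is immediate. The others follow because $T\mapsto1/T$ changes the sign of the operator $T\,\dd/\dd T$.
\end{proof}

\subsection{Construction of linear combinations of the $\zeta_q(s)$}

The poles of $R_N$ are the points $p^j$ with $j\in J=\{\pm1,\dots,\pm n\}$, and they have order $A$. Hence there are rational numbers $b_{j,t}$, depending on $n$ and $N$, such that
\begin{equation}\label{eq:pf}
R_N(T)=\sum_{j\in J}\sum_{t=1}^A\frac{b_{j,t}}{(1-q^jT)^t}
=\sum_{j\in J}\sum_{s=1}^Ac_{j,s}\,f_s(q^jT),
\qquad c_{j,s}=\sum_{t=s}^A\lambda_{t,s}b_{j,t}.
\end{equation}
The first expansion has no constant term because $R_N(\infty)=0$, and the second has none because $R_N(0)=0$. Note that $b_{j,t}$ is the coefficient of $(1-w)^{-t}$ in the Laurent expansion of $R_N(p^jw)$ at $w=1$.

\begin{lem}\label{lem:forms}
We have $c_{-j,s}=(-1)^{s+\ep}c_{j,s}$, and property {\em A)} holds with
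\begin{equation}\label{eq:P}
P_{s,N}=\sum_{j\in J}c_{j,s}\quad(s\ge1),\qquad
P_{0,N}=-\sum_{j\in J}\sum_{s=1}^Ac_{j,s}\sum_{k=1}^{n+j}f_s(q^k).
\end{equation}
\end{lem}

\begin{proof}
Summing \eqref{eq:pf} over $T=q^k$, $k>n$, gives $S_N=P_{0,N}+\sum_{s=1}^AP_{s,N}\zeta_q(s)$. Next, by Lemma~\ref{lem:f}~iii),
$$
(-1)^\ep R_N(T)=R_N(1/T)=-P_{1,N}+\sum_{j\in J}\sum_{s=1}^A(-1)^sc_{j,s}\,f_s(q^{-j}T).
$$
The functions $1$ and $f_s(q^jT)$ are linearly independent, since the only pole of $f_s(q^jT)$ is at $p^j$ and has order $s$. Comparison with \eqref{eq:pf} gives $P_{1,N}=0$ and $c_{-j,s}=(-1)^{s+\ep}c_{j,s}$. In particular, $P_{s,N}=0$ when $s\ge1$ and $s+\ep$ is odd.
\end{proof}

\subsection{Asymptotic estimate of $S_N$}

As in \cite[Lemme~4]{krz}, the series is governed by its first non-zero term.

\begin{lem}\label{lem:series}
Property {\em B)} holds.
\end{lem}

\begin{proof}
We have $R_N(q^k)=0$ for $n<k\le N$. For $k>N$ and $1\le i\le N$,
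$$
h_i(q^k)=-p^{k-i}(1-q^{k-i})(1-q^{k+i}).
$$
A product of factors $1-q^a$ with distinct exponents $a\ge1$ lies between the positive constants $\prod_{a\ge1}(1-2^{-a})$ and $\prod_{a\ge1}(1+2^{-a})$. Therefore, for $k>N$,
$$
|R_N(q^k)|\asymp|p|^{E(N,k)},\qquad
E(N,k)=\ep k+\sum_{i=n+1}^N(k-i)-A\sum_{i=1}^n(k-i).
$$
By \eqref{eq:order}, $E(N,k+1)-E(N,k)\le-(A-r+1)n$. So for large $n$ the term $k=N+1$ is at least twice as large in absolute value as the sum of all the later ones, and
\begin{equation}\label{eq:S}
|S_N|\asymp|p|^{E(N,N+1)}.
\end{equation}
In particular $S_N\ne0$. Since $E(N+1,N+2)=E(N,N+2)+1$, it also follows that $|S_{N+1}/S_N|=O(|p|^{-(A-r+1)n})$. This is at most $|p|^{-(A-r)n}$ for large $n$.
\end{proof}

\subsection{Asymptotic estimate of $P_{s,N}$}

We use Cauchy's inequality, as in \cite[Lemme~5]{krz}. With our normalisation it is enough to bound each factor by a constant.

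\begin{lem}\label{lem:size}
Property {\em C)} holds.
\end{lem}

\begin{proof}
Let $j\in J$. The only pole of $R_N(p^jw)$ in the disc $|w-1|\le1/4$ is $w=1$, and
\begin{equation}\label{eq:h}
h_i(p^jw)=(1-q^{i-j}w)(1-q^{i+j}w^{-1})=p^{-2i}(p^{i-j}-w)(p^{i+j}-w^{-1}).
\end{equation}
On the circle $|w-1|=1/4$ we have $3/4\le|w^{\pm1}|\le4/3$. There $|1-q^aw^{\pm1}|$ is at least $1/5$ for every $a\in\Z$, and at most $2$ for $a\ge1$. Hence $|R_N(p^jw)|\le3|p|^n\,4^{rn}\,25^{An}$ on this circle, and $|b_{j,t}|$ satisfies the same bound. Now apply \eqref{eq:pf} and \eqref{eq:P}.
\end{proof}

\subsection{Arithmetic estimate of $P_{s,N}$}

Let $\Phi_\ell$ be the $\ell$-th cyclotomic polynomial, and put
$$
\Pi_m=\prod_{a=1}^m(p^a-1),\qquad
\delta=\prod_{\ell=1}^{2n}\Phi_\ell(p),\qquad
D_n=(A-1)!\;p^{(r^2-A)n^2}\,(\Pi_{2n}\,\delta)^A .
$$
The integer $\delta$ is a multiple of $p^a-1=\prod_{\ell\mid a}\Phi_\ell(p)$ for $1\le a\le2n$. Its use as a common denominator is standard, as is the estimate of its size recalled below; see \cite{bv,va}.

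\begin{lem}\label{lem:arith}
Property {\em D)} holds with this $D_n$.
\end{lem}

\begin{proof}
Let $1\le j\le n$. We substitute $w=1-\delta v$ in \eqref{eq:h} and expand in powers of $v$. Both $w$ and $w^{-1}$ lie in $1+\delta v\,\Z[[v]]$. Hence
$$
\bigl(p^jw-p^{-j}w^{-1}\bigr)^\ep\in p^{-n}\,\Z[[v]],
\qquad
h_i(p^jw)\in p^{-2i}\,\Z[[v]]\quad(i>n).
$$

We turn to the denominator of $R_N$. For $1\le a\le2n$, the integer $p^a-1$ divides $\delta$, so $p^a-w^{\pm1}$ and $p^aw-1$ lie in $(p^a-1)(1+v\,\Z[[v]])$. The elements of $1+v\,\Z[[v]]$ are units of $\Z[[v]]$, and therefore
$$
\frac1{p^a-w^{\pm1}}\quad\text{and}\quad\frac1{p^{-a}-w}
\quad\text{lie in}\quad\frac1{p^a-1}\,\Z[[v]].
$$
As $i$ runs from $1$ to $n$, the exponents $i-j$ and $i+j$ in \eqref{eq:h} run over $1-j,\dots,n-j$ and $j+1,\dots,n+j$. The exponent $0$ gives the factor $1-w=\delta v$. The other exponents contribute the denominator $\Pi_{n-j}\Pi_{n+j}/(p^j-1)$. This divides $\Pi_{2n}$, because the Gaussian binomial coefficient $\Pi_{2n}/(\Pi_{n-j}\Pi_{n+j})$ is an integer. Thus
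$$
\frac1{h_1(p^jw)\cdots h_n(p^jw)}\in\frac{p^{n(n+1)}}{\Pi_{2n}\,\delta v}\,\Z[[v]].
$$
Multiplying the factors of $R_N$ together, we get
\begin{equation}\label{eq:local}
R_N(p^jw)\in\frac{p^{\kappa}}{(\Pi_{2n}\,\delta v)^A}\,\Z[[v]],
\qquad\kappa=(A+1)n(n+1)-N(N+1)-n .
\end{equation}
Here $\kappa\ge(A-r^2)n^2$, since $N+1\le rn$.

The coefficient of $v^{-t}$ in $R_N(p^jw)$ is $b_{j,t}\delta^{-t}$, so $D_nb_{j,t}\in(A-1)!\,\delta^t\,\Z$. By \eqref{eq:pf} and Lemma~\ref{lem:f}~ii), $D_nc_{j,s}\in\delta^s\Z$, and Lemma~\ref{lem:forms} extends this to negative $j$. By Lemma~\ref{lem:f}~i), $\delta^sf_s(q^k)\in\Z$ for $1\le k\le2n$. It follows from \eqref{eq:P} that $D_nP_{s,N}\in\Z$ for all $s\ge0$.

It remains to estimate $D_n$. Since $\sum_{a\ge1}|\log(1-q^a)|$ converges, we have $\log|\Pi_{2n}|=2n^2\log|p|+O(n)$ and, by M\"obius inversion,
$$
\log|\Phi_\ell(p)|=\sum_{a\mid\ell}\mu(\ell/a)\log|p^a-1|=\varphi(\ell)\log|p|+O(1).
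$$
Summing over $\ell\le2n$ gives $\log|\delta|\sim(12/\pi^2)\,n^2\log|p|$. Consequently
$$
\lim_{n\to\infty}\frac{\log|D_n|}{n^2\log|p|}=r^2-A+A\Bigl(2+\frac{12}{\pi^2}\Bigr)=r^2+\gamma A.\qedhere
$$
\end{proof}

This completes the proofs of Theorems~\ref{th:main} and~\ref{th:explicit}.

\section{Relation with the original construction}

Nothing in this section is needed for the two theorems. We first compare the proof with that of \cite{krz}, and then consider small values of $A$.

\subsection{Comparison of the two proofs}\label{sec:compare}

Write $\rho$ for the parameter called $r$ in \cite{krz}. Up to a constant factor, the rational function $R_{2n}(q^{-n}T;q)$ of that paper equals $(1-T)^{-A}R_N(T)$, with $\ep=0$ and $N=(2\rho+1)n$. We have thus recentred that function and deleted its middle pole, which explains why the same constant appears.

In \cite[Lemmes~1--3]{krz}, the parities are separated by a reciprocity between the bases $q$ and $1/q$. This requires an extra variable $z$, and a limit $z\to1$ in which one of the series diverges. Lemma~\ref{lem:forms} needs only the uniqueness of partial fractions.

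In \cite[Lemme~6]{krz}, the cyclotomic part of the denominator comes from four explicit partial fraction identities and Leibniz's rule. The power of $q$ comes from a second argument, based on Fa\`a di Bruno's formula. Both steps reappear in \cite{jm}, and both are replaced here by \eqref{eq:local}.

Finally, \cite{krz} and \cite{jm} use one linear form for each $n$ and appeal to Nesterenko's criterion. We have $(r-1)n$ forms for each $n$, and Proposition~\ref{prop:count} suffices.

\subsection{Around $\zeta_q(3),\dots,\zeta_q(11)$}

For fixed $A$, the explicit bounds obtained in \cite{krz,jm} exceed that of Theorem~\ref{th:explicit} by a bounded amount, which does not affect Theorem~\ref{th:main}. One reason is that we have ignored the common factors of the numerator and the denominator in \eqref{eq:local}. The same substitution finds them.

Indeed, for $a\ge1$ the series $p^a-w^{\pm1}$ is divisible in $\Z[[v]]$ by $\prod_{\ell\mid a,\ \ell\le2n}\Phi_\ell(p)$, since this number divides both $p^a-1$ and $\delta$. A product of such series over $2n$ consecutive positive values of $a$ is therefore divisible by $\prod_{\ell\le2n}\Phi_\ell(p)^{\lfloor2n/\ell\rfloor}=\Pi_{2n}$.

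Take $\ep=1$, $A=12$, $r=6$ and $N=5n$. By \eqref{eq:h}, the numerator of $R_N(p^jw)$ contains four such products, and $\kappa\ge-12n^2$. The proof of Lemma~\ref{lem:arith} then shows that $D'_n=11!\,p^{12n^2}\Pi_{2n}^8\delta^{12}$ is a common denominator of the $P_{s,5n}$. As $E(5n,5n+1)=-46n^2+O(n)$, we get from \eqref{eq:S}
$$
0<|D'_nS_{5n}|=|p|^{(28+144/\pi^2-46)n^2+o(n^2)}\longrightarrow0 .
$$
So at least one of $\zeta_q(3),\zeta_q(5),\zeta_q(7),\zeta_q(9),\zeta_q(11)$ is irrational, which is \cite[Th\'eor\`eme~4]{krz}. Jouhet and Mosaki \cite{jm} removed $\zeta_q(11)$ from this list by a further arithmetic saving, which we do not reprove.

\end{document}
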